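# A short proof of ergodicity for Nevanlinna functions with prepole asymptotic values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Jiang and Keen proved that a Nevanlinna function is ergodic, with Julia set the whole sphere, if some but not all of its asymptotic values are prepoles and the others accumulate on compact repellers. We give a short proof. The estimates for poles, residues and asymptotic tracts are replaced by one application of the Schwarz lemma to a lift of the exponential map. The same argument identifies the Julia set, without the classification of Fatou components or a theorem on wandering domains.

## 1. The theorem

A *Nevanlinna function* is a meromorphic function $f:\mathbb C\to\widehat{\mathbb C}$ whose Schwarzian derivative is a nonzero polynomial. If this polynomial has degree $N-2$, then $f$ has $N$ asymptotic values $\lambda_1,\dots,\lambda_N$, counted with multiplicity. We use only two classical facts about these functions, which go back to Nevanlinna and Hille (see [N], [Hi], [DK]).

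**(N1)** $f$ is transcendental, has no critical points, and is a covering map over $\widehat{\mathbb C}\setminus\{\lambda_1,\dots,\lambda_N\}$.

**(N2)** For each $i$ there is a nonempty open sector $S_i$ with vertex $0$ such that $f(w)\to\lambda_i$ uniformly as $w\to\infty$ in $S_i$.

Write $z_n=f^n(z)$. A point $z$ is a *prepole* if $z_n=\infty$ for some $n\ge0$; in particular $\infty$ is a prepole. For any other point, $\omega(z)$ is the set of limit points of $(z_n)$ in $\widehat{\mathbb C}$.

A *compact repeller* is a compact set $\Omega\subset\mathbb C$ with $f(\Omega)\subset\Omega$ such that, for some $\kappa>1$, every $x\in\Omega$ satisfies $|(f^n)'(x)|>\kappa$ for some $n=n(x)$.

The map $f$ is *ergodic* if every measurable set that agrees with its preimage up to a null set has zero or full area.

**Theorem.** *Let $f$ be a Nevanlinna function and let $0\le K<N$. Suppose that $\lambda_1,\dots,\lambda_K$ are prepoles and that $\omega(\lambda_{K+1}),\dots,\omega(\lambda_N)$ are compact repellers. Then the Julia set of $f$ is $\widehat{\mathbb C}$, and $f$ is ergodic. In fact, every measurable set $A$ with $f(A\cap\mathbb C)\subset A$ has zero or full area.*

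### Previous results

For $0<K<N$, the first two conclusions are the Main Theorem of Chen, Jiang and Keen [CJK1]. The case $K=0$ is due to Keen and Kotus [KK]. The last conclusion is the recurrent alternative in Bock's dichotomy ([Bo]; see [He, Theorem 1.1]), which we do not use. For $K=N$ ergodicity fails, as shown by Skorulski [S] for the tangent family and by Chen, Jiang and Keen [CJK2] in general.

The only earlier proof for $0<K<N$ that I know is in [CJK1]. In its arXiv version, it has these ingredients:

1. Asymptotics for the poles, the residues, and the derivative of $f$ at the preimages of a point.
2. An induced map for each of the $2^K-1$ nonempty sets of prepole asymptotic values.
3. Two expansion estimates for the induced maps, one in the tracts and one near prepoles, each followed by its own density argument.
4. A separate zero-area theorem for orbits attracted to the repellers.
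5. A final density argument.

It takes the statement about the Julia set as known.

### What is new

The contribution here is the proof. Ingredients 1–3 are replaced by Lemma 2 and a few lines in Section 4. The idea is to pull back from a time when the orbit is near $\infty$ to time $0$ in one step. The route taken by the orbit is then irrelevant, and the Schwarz lemma forces the pullbacks to shrink.

Ingredient 4 is no longer a separate theorem, because orbits attracted to the repellers enter the final density argument like all the others. We do not need the repellers to be countable, or the asymptotic values to land on them. The statement about the Julia set follows from the same lemmas.

Besides (N1) and (N2), we use only textbook tools: the hyperbolic metric and the theorems of Koebe, Montel, Picard and Lebesgue.

Several ideas are borrowed. Combining hyperbolic expansion, Koebe distortion and density points is standard; see [M, Chapter 3] and [Bo]. Logarithmic coordinates, and the use of a sector in which the function is bounded to prove zero area, come from Eremenko and Lyubich [EL, §7]. Hemke [He, §1] also points out the role of omitted sectors. Related zero-area results for entire functions appear in [RvS] and [BC].

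## 2. Setup

Let $D(a,r)$ be the open Euclidean disc with centre $a$ and radius $r$, and let $\mathbb D=D(0,1)$. Define two sets:

- $F$ is the finite set consisting of $\infty$ and the orbits of $\lambda_1,\dots,\lambda_K$.
- $X$ is the union of the compact repeller $\Omega=\bigcup_{i>K}\omega(\lambda_i)$ and the orbits of $\lambda_{K+1},\dots,\lambda_N$.

The set $X\subset\mathbb C$ is compact and $f(X)\subset X$, so $X\cap F=\emptyset$. Since $K<N$, we have $\lambda_N\in X$.

**Expansion on $X$.** We have
$$\min_X|(f^n)'|\to\infty\qquad(n\to\infty).\tag{1}$$
Indeed, by compactness there are an integer $\ell$ and a neighbourhood of $\Omega$ in which every point $x$ satisfies $|(f^j)'(x)|>\kappa$ for some $1\le j\le\ell$. There is an $s$ such that $f^n(X)$ lies in this neighbourhood for all $n\ge s$. By (N1), $|f'|\ge b$ on $X$ for some $b\in(0,1]$. Cut an orbit segment of length $n\ge s$ into its first $s$ steps, expanding blocks of length at most $\ell$, and fewer than $\ell$ remaining steps. This gives $|(f^n)'|\ge b^{s+\ell}\kappa^{(n-s)/\ell-1}$ on $X$.

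**Lifting.** Put
$$P=X\cup F,\qquad W=\widehat{\mathbb C}\setminus P,\qquad W_n=f^{-n}(W),$$
and fix $R>0$ with $\{R<|w|<\infty\}\subset W$. Since $f(P\cap\mathbb C)\subset P$, we have $W=W_0\supset W_1\supset\cdots$. By (N1), each $f^n:W_n\to W$ is a covering.

The set $P$ has at least three points. Otherwise $P=\{\lambda_N,\infty\}$ and $f(\lambda_N)=\lambda_N$, so $W_1$ is the plane minus a nonempty discrete set. But a connected covering of the punctured plane of infinite degree is simply connected, a contradiction.

Hence every component of $W_n$ is hyperbolic. Let $\rho_n$ be the density of the hyperbolic metric of $W_n$, taken componentwise and normalised so that $\rho_{\mathbb D}(0)=1$. Inclusions do not expand this metric and coverings preserve it, so
$$\rho_0\le\rho_1\le\dots\le\rho_n=(\rho_0\circ f^n)\,|(f^n)'|\quad\text{on }W_n.\tag{2}$$

Let $\psi:D(0,L)\to W$ be holomorphic with $\psi(0)=z_n$. It lifts to a holomorphic map $\varphi:D(0,L)\to W_n$ with
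$$f^n\circ\varphi=\psi,\qquad \varphi(0)=z,\qquad |\varphi'(0)|\le\frac1{L\,\rho_n(z)}.\tag{3}$$
The inequality is the Schwarz–Pick lemma. The lift is injective on any set on which $\psi$ is injective.

## 3. Zooming in at a point

A *zoom at $z$* is a sequence of univalent maps $\varphi_k:\mathbb D\to\mathbb C$ with $\varphi_k(0)=z$ and $\varphi_k'(0)\to0$.

**Lemma 1.** *Let $(\varphi_k)$ be a zoom at $z$ and let $B\subset\mathbb D$ be a closed disc. Then $\varphi_k\to z$ uniformly on $B$. If $z$ is a density point of a measurable set $A$, then*
$$\operatorname{area}\bigl(B\setminus\varphi_k^{-1}(A)\bigr)\to0.$$

*Proof.* Put $\varepsilon_k=|\varphi_k'(0)|$. By Koebe's distortion theorem there is $C=C(B)$ such that $|\varphi_k-z|<C\varepsilon_k$ and $|\varphi_k'|\ge\varepsilon_k/C$ on $B$. This proves the first claim. It also bounds the area in question by
$$C^2\varepsilon_k^{-2}\operatorname{area}\bigl(D(z,C\varepsilon_k)\setminus A\bigr),$$
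which tends to $0$ at a density point. ∎

We now construct a zoom at every point that is not a prepole. The main case is that of the set
$$E=\{z: z\text{ is not a prepole and }\omega(z)\subset F\}.$$

**Lemma 2.** *If $z\in E$, there are a zoom $(\varphi_k)$ at $z$, times $n_k\to\infty$ and a closed disc $B\subset\mathbb D$ of positive radius such that*
$$f^{n_k+1}\circ\varphi_k\to\lambda_N\quad\text{uniformly on }B.$$

*Proof.* The orbit of $z$ accumulates at a prepole, and therefore at $\infty$. Choose $n_k\to\infty$ such that $z_{n_k}\to\infty$ and $z_{n_k}/|z_{n_k}|$ converges to some $u$. Put
$$\psi_k(\zeta)=z_{n_k}e^{\pi\zeta},\qquad L_k=\frac1\pi\log\frac{|z_{n_k}|}{R}.$$
Then $L_k\to\infty$, and we may assume $L_k>1$. The map $\psi_k$ sends $D(0,L_k)$ into $\{R<|w|<\infty\}\subset W$ and is injective on $\mathbb D$. By (2) and (3), its lift $\varphi_k$ under $f^{n_k}$ satisfies
$$|\varphi_k'(0)|\le\frac1{L_k\,\rho_0(z)}\to0.$$
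So the restrictions of the $\varphi_k$ to $\mathbb D$ form a zoom at $z$.

The points $ue^{i\pi t}$ with $-1<t<1$ cover the unit circle except for one point. Hence one of them lies in the sector $S_N$. Choose a small closed disc $B\subset\mathbb D$ about the corresponding point $it$ such that $ue^{\pi\zeta}\in S_N$ for all $\zeta\in B$. Then $\psi_k(B)\subset S_N$ for large $k$, and $\psi_k\to\infty$ uniformly on $B$. By (N2), $f^{n_k+1}\circ\varphi_k=f\circ\psi_k\to\lambda_N$ uniformly on $B$. ∎

The other orbits are handled by standard expansion arguments. The next lemma allows for the possibility that $X$ separates the plane.

**Lemma 3.** *No component $V$ of $W$ is contained in every $W_n$.*

*Proof.* Suppose that $V\subset W_n$ for all $n$. Then $V$ is a component of each $W_n$. So $f^n(V)$ is a whole component of $W$, and it lies in $W_1$. By Picard's theorem, $f$ takes values in $P$ at arbitrarily large points, so the unbounded component of $W$ does not lie in $W_1$. Therefore $|f^n|\le R$ on $V$ for all $n\ge0$.

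It follows that $\overline V$ contains no prepole. Thus $\partial V\subset X$, and every $f^n$ is holomorphic near $\overline V$. Since $(f^n)'$ has no zeros, (1) and the minimum principle give $|(f^n)'|\to\infty$ on $V$. This contradicts Cauchy's estimate. ∎

**Lemma 4.** *If $z$ is not a prepole and $z\notin E$, there are a zoom $(\varphi_k)$ at $z$, times $n_k\to\infty$, a point $y\in\mathbb C$ and $r>0$ such that*
$$z_{n_k}\to y\qquad\text{and}\qquad f^{n_k}(\varphi_k(\zeta))=z_{n_k}+r\zeta\quad(\zeta\in\mathbb D).$$

*Proof.* **Case 1: $\omega(z)$ contains a point $y\in W$.** Since $P$ is forward invariant, the whole orbit of $z$ lies in $W$, and hence in every $W_n$.

Let $V$ be the component of $W$ containing $y$. By Lemma 3, there are $m$ and a point $q\in V\setminus W_m$. The ratio of hyperbolic densities $\rho_{V\setminus\{q\}}/\rho_V$ is continuous and greater than $1$ on $V\setminus\{q\}$, and tends to $\infty$ at $q$. So it is at least some $c>1$ near $y$. For the infinitely many $n$ with $z_n$ near $y$, (2) gives
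$$\frac{\rho_{n+m}(z)}{\rho_n(z)}=\frac{\rho_m(z_n)}{\rho_0(z_n)}\ge\frac{\rho_{V\setminus\{q\}}(z_n)}{\rho_V(z_n)}\ge c.$$
The nondecreasing sequence $\rho_n(z)$ therefore tends to $\infty$.

Choose $r$ with $D(y,2r)\subset W$, and choose $n_k\to\infty$ with $z_{n_k}\in D(y,r)$ and $z_{n_k}\to y$. By (3), the lifts of the maps $\zeta\mapsto z_{n_k}+r\zeta$ form a zoom at $z$.

**Case 2: $\omega(z)\subset P$.** We first show that $\omega(z)\subset X$. Take disjoint closed neighbourhoods $U_X$ of $X$ and $U_F$ of $F$. The orbit eventually stays in their union. It steps from $U_X$ to $U_F$ only finitely often, since otherwise a limit of such steps would give $x\in X$ with $f(x)\in U_F$. As $z\notin E$, the orbit visits $U_X$ infinitely often, so it eventually stays there. Thus $\omega(z)\subset X$.

By (1), choose $m$ with $|(f^m)'|>2$ on $X$. Compactness and the inverse function theorem give $r>0$ with the following property. Whenever $\operatorname{dist}(w,X)<r$, the branch of $f^{-m}$ sending $f^m(w)$ to $w$ is defined on $D(f^m(w),r)$, and its derivative there has modulus at most $1/2$.

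Choose $s$ with $\operatorname{dist}(z_n,X)<r$ for all $n\ge s$, and put $n_k=s+km$. The composition of $k$ such branches along the orbit maps $D(z_{n_k},r)$ univalently into $D(z_s,2^{-k}r)$. For large $k$, follow it by the local inverse of $f^s$ that sends $z_s$ to $z$. Precomposing with $\zeta\mapsto z_{n_k}+r\zeta$ gives a zoom at $z$. Finally, pass to a subsequence along which $z_{n_k}$ converges. ∎

## 4. Proof of the theorem

**Step 1: the Julia set is $\widehat{\mathbb C}$.** Prepoles belong to the Julia set by definition. Let $z$ be any other point.

If $z\in E$, apply Lemma 2 and fix $\zeta\in B$. The points $\varphi_k(\zeta)$ tend to $z$. Their images under $f^{n_k+1}$ tend to $\lambda_N\notin F$, while $z_{n_k+1}$ accumulates only on $F$.

If $z\notin E$, apply Lemma 4. The points $\varphi_k(1/2)$ tend to $z$. Their images under $f^{n_k}$ tend to $y+r/2$, while $z_{n_k}\to y$.

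In both cases the iterates are not spherically equicontinuous at $z$, so $z$ is in the Julia set.

**Step 2: $E$ has zero area.** Fix an open disc $U$ about $\lambda_N$ whose closure misses $F$. Then $E$ is the union of the Borel sets
$$E_M=\{z\in E: z_n\notin U\text{ for all }n\ge M\},\qquad M\in\mathbb N.$$
Let $z\in E_M$. By Lemma 2, $f^{n_k+1}(\varphi_k(B))\subset U$ for large $k$, so $\varphi_k(B)$ is eventually disjoint from $E_M$. By Lemma 1, $z$ is not a density point of $E_M$. Lebesgue's density theorem shows that each $E_M$ is null.

**Step 3: forward invariant sets.** Let $A$ have positive area and satisfy $f(A\cap\mathbb C)\subset A$. The set of prepoles is countable and $E$ is null, so $A$ has a density point $z$ to which Lemma 4 applies. If $\varphi_k(\zeta)\in A$, then $z_{n_k}+r\zeta\in A$. Hence Lemma 1 gives
$$\operatorname{area}\bigl(D(z_{n_k},r/2)\setminus A\bigr)\to0.$$
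For large $k$ these discs contain $\Delta=D(y,r/4)$, so $\Delta\setminus A$ is null. Meromorphic maps send null sets to null sets. Therefore every set $f^n(\Delta)\setminus A\subset f^n(\Delta\setminus A)$ is null, where each iterate is applied wherever it is defined.

Finally, $\bigcup_n f^n(\Delta)$ omits at most two points of the sphere. If $\Delta$ contains a prepole, this follows from Picard's theorem. Otherwise it follows from Montel's theorem and Step 1. Thus $A$ has full area.

**Step 4: ergodicity.** Suppose that $f^{-1}(A)=A$ up to a null set. Remove from $A$ the null set $A\setminus f^{-1}(A)$ and all its iterated preimages, which are also null. What remains is forward invariant, so it has zero or full area by Step 3. ∎
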